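\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lproe}{\mathrm{B}^p_u}
\newcommand{\lqroe}{\mathrm{B}^q_u}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Isomorphisms and embeddings of $\ell_p$ Roe algebras]{Unconditional rigidity of $\ell_p$ uniform Roe algebras and the limits of embedding rigidity}
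\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\in[1,\infty)$, we prove that uniformly locally finite spaces whose $\ell_p$ uniform Roe algebras are isomorphic as algebras are bijectively coarsely equivalent. This removes property A from a theorem of B. Braga and A. Vignati. We also strengthen their embedding theorems and show that, for embeddings, some hypotheses must remain. In particular, the uniform Roe \cstar-algebra of a metric space $X$ embeds into that of the free group if and only if $X$ has property A.
\end{abstract}

\maketitle

\section{Introduction}

The $\ell_p$ uniform Roe algebra $\lproe(X)$ of a uniformly locally finite (u.l.f.) metric space $X$ is the norm closure of the operators on $\ell_p(X)$ whose matrices are supported within bounded distance of the diagonal. The definition, recalled in Section~\ref{S:prelim}, makes sense for all u.l.f.\ coarse spaces. For $p=2$ it gives the \cstar-algebra $\cstu(X)$ of J. Roe \cite{Roe}, and for other $p$ the algebra appears in the theory of limit operators \cite{SW17}. The rigidity problem asks how much of the geometry of $X$ it remembers.

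For $^*$-isomorphisms the answer is known. After the work of J. \v{S}pakula and R. Willett under property A \cite{SW13}, it was shown in \cite{BBFKVW} that $\cstu(X)$ determines a u.l.f.\ metric space up to coarse equivalence. A. Vignati \cite{Vig} obtained a bijective coarse equivalence, and T. Zhang \cite{Z1} extended this to coarse spaces. Since algebraically isomorphic \cstar-algebras are $^*$-isomorphic \cite{Gardner}, this settles the case $p=2$.

For $p\neq2$, Y. Chung and K. Li \cite{CL} treated isometric isomorphisms. For general isomorphisms, the best results we know are those of B. Braga and A. Vignati. They obtain a coarse equivalence if all ghost idempotents are compact, and a bijective one under property A \cite[Corollary 1.3 and Theorem 1.5]{BV}. Our main theorem needs no such assumption.

\begin{theorem}\label{T:iso}
Let $p\in[1,\infty)$, and let $X$ and $Y$ be u.l.f.\ coarse spaces. The following are equivalent.
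\begin{enumerate}
\item There is a bijective coarse equivalence $X\to Y$.
\item There is an isometric algebra isomorphism $\lproe(X)\to\lproe(Y)$.
\item There is an algebra isomorphism $\lproe(X)\to\lproe(Y)$.
\end{enumerate}
Every algebra isomorphism has the form $a\mapsto uW_haW_h^{-1}u^{-1}$, where $u$ is invertible in $\lproe(Y)$, $h$ is a bijective coarse equivalence and $W_h\delta_x=\delta_{h(x)}$. Moreover, if $X$ has an infinite coarse component (for instance, if it is an infinite metric space), then $\lproe(X)\not\cong\lqroe(Y)$ for all $q\in[1,\infty)\setminus\{p\}$.
\end{theorem}

For $^*$-automorphisms and metric spaces with property A, the next statement goes back to \cite{BV2}.

\begin{corollary}\label{C:out}
For $p\in[1,\infty)$ and a u.l.f.\ coarse space $X$, the outer automorphism group of the algebra $\lproe(X)$ is isomorphic to the group of bijective coarse equivalences of $X$ modulo closeness.
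\end{corollary}

The same method extends \cite[Theorem 1.4]{BBFKVW}, which concerns $p=2$ and metric spaces.

\begin{theorem}\label{T:Morita}
Let $p\in[1,\infty)$. Two u.l.f.\ coarse spaces $X$ and $Y$ are coarsely equivalent if and only if the algebras $\lproe(X)$ and $\lproe(Y)$ are Morita equivalent.
\end{theorem}

We turn to embeddings. The following strengthens \cite[Theorems 1.1, 1.2 and 1.4]{BV}.

\begin{theorem}\label{T:emb}
Let $p\in[1,\infty)$, and let $X$ and $Y$ be u.l.f.\ metric spaces. Assume that
\begin{itemize}
\item[(H)] $p=1$, or $Y$ coarsely embeds into a Hilbert space, or every ghost idempotent of $\lproe(Y)$ is compact.
\end{itemize}
Let $\Phi\colon\lproe(X)\to\lproe(Y)$ be a bounded injective homomorphism which preserves compact operators.
\begin{enumerate}
\item There is an injection $h\colon X\to Y$ which is coarse on each piece of a finite partition of $X$.
\item If the idempotents $\Phi(e_{xx})$ have rank one, $h$ can be chosen coarse.
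\item If $\Phi$ has hereditary range, $h$ can be chosen to be a coarse embedding.
\end{enumerate}
\end{theorem}

In \cite{BV}, the conclusion of (3) required property A. For $p=2$ and $^*$-homomorphisms, (2) and (3) are due to Zhang \cite{Z2}, who only excludes block-rank-one ghost projections.

In view of Theorem~\ref{T:iso}, one would like to drop both (H) and the preservation of compact operators. Neither can be dropped. Without the latter, an embedding may remember nothing but property A.

\begin{theorem}\label{T:univ}
A u.l.f.\ metric space $X$ has property A if and only if $\cstu(X)$ is $^*$-isomorphic to a \cstar-subalgebra of $\cstu(\F_2)$, where $\F_2$ is the free group of rank two.
\end{theorem}

As $\F_2$ has asymptotic dimension one, asymptotic dimension is not monotone under embeddings of uniform Roe algebras. This contrasts with the compact preserving case \cite[Corollary 1.3]{BFV}. For $X=\Z^2$ and $Y=\F_2$, the conclusion of \cite[Theorem 1.1]{BV} fails (Lemma~\ref{L:hex}). We do not know whether preservation of compact operators is also needed when $p\neq2$.

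Our last theorem shows that (H) cannot be dropped for any $p>1$, and that the partition cannot be avoided for any $p$.

\begin{theorem}\label{T:sharp}
There are u.l.f.\ metric spaces $X,Y,X',Y'$ with the following properties.
\begin{enumerate}
\item For every $p\in(1,\infty)$, there is an isometric compact preserving isomorphism of $\lproe(X)$ onto a hereditary subalgebra of $\lproe(Y)$. However, $X$ has no finite partition into sets admitting uniformly finite-to-one coarse maps into $Y$.
\item The space $Y'$ coarsely embeds into a Hilbert space, and for every $p\in[1,\infty)$ there is a bounded injective compact preserving homomorphism $\Phi\colon\lproe(X')\to\lproe(Y')$ with each $\Phi(e_{xx})$ of rank two. However, there is no uniformly finite-to-one coarse map $X'\to Y'$.
\end{enumerate}
\end{theorem}

Several of our tools come from the \cstar-setting. The Baire category argument is that of \cite[Lemma 4.9]{BF}, and the use of Hall's theorem goes back to \cite{WW}. Moment estimates for random diagonal operators and $\ell_1$-paving were applied to rigidity in \cite{Z1}, and averaging over signs is used to verify Hall's condition in \cite{Z2}. Since adjoints and polar decompositions are unavailable, we show instead that the operators implementing an isomorphism can themselves be paved (Proposition~\ref{P:core}).

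Theorem~\ref{T:univ} was suggested by Kirchberg's $\mathcal O_2$-embedding theorem and its dynamical version \cite{KP,GS}. Its proof is a direct construction, using the passage from scaling elements to projections of \cite{BC}. Theorem~\ref{T:sharp}(1) adapts the bundles with expander fibers of \cite{Z2}, which rule out coarse embeddings for $p=2$.

\section{Preliminaries}\label{S:prelim}

Scalars are complex and $p\in[1,\infty)$. The entries of an operator $a\colon\ell_p(X)\to\ell_p(Y)$ are $a_{yx}=(a\delta_x)(y)$. We write $\xi\otimes\varphi$ for the operator $\eta\mapsto\varphi(\eta)\xi$, and $e_{x'x}=\delta_{x'}\otimes\delta_x^*$. Elements of $\ell_\infty(X)$, such as the indicator functions $\chi_A$, act as diagonal operators. Let $\cS_K$ be the set of matrices whose absolute row and column sums are at most $K$. By Schur's test, these have norm at most $K$.

If $f\colon X\to Y$ is \emph{uniformly finite-to-one}, that is, $\sup_y|f^{-1}(y)|<\infty$, we define bounded operators by
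\[
W_f\delta_x=\delta_{f(x)}\qquad\text{and}\qquad (W_f^t\eta)(x)=\eta(f(x)).
\]

A \emph{coarse space} is a set $X$ with a family of subsets of $X\times X$, the \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions. In a metric space, the entourages are the sets on which the metric is bounded. The space is \emph{u.l.f.} if the sections of each entourage have uniformly bounded finite cardinality. In a u.l.f.\ metric space, $N_r$ denotes the largest cardinality of a ball of radius $r$. Points $x,x'$ lie in the same \emph{coarse component} if $\{(x,x')\}$ is an entourage.

A map $f$ is \emph{coarse} if $f\times f$ sends entourages to entourages. It is a \emph{coarse embedding} if, in addition, preimages of entourages are entourages. Maps $f,g$ are \emph{close} if $\{(f(x),g(x))\}_x$ is an entourage. A set $Z\subseteq Y$ is \emph{cobounded} if some map $Y\to Z$ is close to the identity. A \emph{coarse equivalence} is a coarse embedding with cobounded image.

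\begin{definition}
For a u.l.f.\ coarse space $X$, the algebra $\lproe(X)$ is the closure in $\cB(\ell_p(X))$ of the operators supported on entourages. An element $a$ is a \emph{ghost} if for each $\eps>0$ we have $|a_{x'x}|<\eps$ for all $x,x'$ outside some finite set.
\end{definition}

A matrix with bounded entries which is supported on an entourage belongs to $\lproe(X)$, and is a finite sum of such matrices with at most one nonzero entry in each row and column. Conversely, for $a\in\lproe(X)$ and $\delta>0$, the set $\{(x',x):|a_{x'x}|\geq\delta\}$ is an entourage.

A subalgebra $B\subseteq A$ is \emph{hereditary} if $BAB\subseteq B$. If $B$ has a unit $P$, this means that $B=PAP$. If $h\colon X\to Y$ is injective and coarse, then $a\mapsto W_haW_h^t$ is an isometric homomorphism $\lproe(X)\to\lproe(Y)$. Its range is $\chi_{h(X)}\lproe(Y)\chi_{h(X)}$ when $h$ is a coarse embedding. So parts (2) and (3) of Theorem~\ref{T:emb} have converses.

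\subsection{Uniform approximation}

\begin{definition}
An operator is \emph{$\eps$-$N$-sparse} if it is within $\eps$ of an operator with at most $N$ nonzero entries in each row and column. Over a metric space, it is \emph{$\eps$-$r$-approximable} if it is within $\eps$ of an operator of \emph{propagation} at most $r$, that is, one supported on $\{(z,y):d(z,y)\leq r\}$.
\end{definition}

Call a bounded linear map $\Psi\colon\ell_\infty(Z)\to\cB(\ell_p(Y))$ \emph{normal} if each functional $t\mapsto\Psi(t)_{zy}$ is given by an element of $\ell_1(Z)$. By H\"older's inequality, $t\mapsto StT$ is normal for all bounded $S\colon\ell_p(Z)\to\ell_p(Y)$ and $T\colon\ell_p(Y)\to\ell_p(Z)$.

\begin{lemma}\label{L:Baire}
Let $Y$ be a u.l.f.\ coarse space, $\Psi\colon\ell_\infty(Z)\to\lproe(Y)$ be normal, and $\eps>0$. There is $N$ such that $\Psi(t)$ is $\eps$-$N$-sparse whenever $\|t\|\leq1$. If $Y$ is metric, the same holds with ``approximable'' in place of ``sparse''.
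\end{lemma}

\begin{proof}
The unit ball of $\ell_\infty(Z)$ is compact in the product topology. It is the union of the sets $C_N$ of those $t$ for which $\Psi(t)$ is $(\eps/3)$-$N$-sparse. Each $C_N$ is closed. Indeed, along a convergent net the approximants have an entrywise convergent subnet, and entrywise limits preserve both norm bounds and the bound $N$.

By Baire's theorem, there are $N$, $t_0$ and a finite $F\subseteq Z$ such that $C_N$ contains every contraction agreeing with $t_0$ on $F$. For $\|t\|\leq1$, write
\[
\Psi(t)=\Psi(t_0\chi_F+t\chi_{Z\setminus F})-\Psi(t_0\chi_F)+\sum_{z\in F}t(z)\Psi(\chi_{\{z\}}).
\]
The first two terms are $(\eps/3)$-$N$-sparse. The last is $(\eps/3)$-$N'$-sparse for some $N'$ independent of $t$. The metric statement has the same proof.
\end{proof}

\begin{lemma}\label{L:normal}
If $Y$ is countable and $\Psi\colon\ell_\infty(\N)\to\cB(\ell_p(Y))$ is bounded and linear, then $\Psi$ is normal on $\ell_\infty(M)$ for some infinite $M\subseteq\N$.
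\end{lemma}

\begin{proof}
Each entry of $\Psi$ is the sum of an element of $\ell_1$ and a bounded finitely additive measure $\mu_{zy}$ vanishing on finite sets. Take an uncountable almost disjoint family of infinite subsets of $\N$. Each variation $|\mu_{zy}|$ is positive on only countably many members, so some member $M$ is null for all of them.
\end{proof}

\begin{proposition}\label{P:coarselike}
Let $X$ and $Y$ be u.l.f.\ metric spaces, and let $\Phi\colon\lproe(X)\to\lproe(Y)$ be bounded and linear. For all $\eps,r>0$ there is $s$ such that $\Phi(a)$ is $\eps$-$s$-approximable for every finitely supported contraction $a$ of propagation at most $r$.
\end{proposition}

\begin{proof}
Suppose this fails for $\eps$ and $r$, and let $F\subseteq X$ be finite. For $a$ as in the statement, the operators $a-\chi_{X\setminus F}a\chi_{X\setminus F}$ form a bounded subset of a finite dimensional space. Their images are thus $(\eps/2)$-$s_0$-approximable for a common $s_0$.

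We can therefore choose recursively disjoint finite sets $F_n$, and contractions $a_n$ of propagation at most $r$ supported on $F_n\times F_n$, such that $\Phi(a_n)$ is not $(\eps/2)$-$n$-approximable. Lemmas~\ref{L:normal} and~\ref{L:Baire}, applied to $t\mapsto\Phi(\sum_nt(n)a_n)$, give a contradiction.
\end{proof}

Sparsity is not a convex condition, so averaging leads to a larger class. Call an operator \emph{tame} if it lies in the norm closure of $\bigcup_K\cS_K$. Multiplication by bounded diagonal operators preserves tameness.

\begin{lemma}\label{L:paving}
Let $X$ be a set.
\begin{enumerate}
\item Let $(a_\omega)$ be a bounded random operator on $\ell_p(X)$ with measurable entries. Suppose that for every $\eps>0$ there is $N$ such that all $a_\omega$ are $\eps$-$N$-sparse. Then the entrywise expectation $\E a_\omega$ is tame.
\item If $a\in\cB(\ell_p(X))$ is tame, its diagonal part $\diag(a)$ is a norm limit of operators $\sum_j\chi_{X_j}a\chi_{X_j}$, where $(X_j)$ is a finite partition of $X$.
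\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\eps$, all $a_\omega$ lie in $\cS_K+\{b:\|b\|\leq\eps\}$ for some $K$. This set is convex and entrywise compact, so it contains $\E a_\omega$ by the Hahn--Banach theorem.

(2) The maps $\diag$ and $a\mapsto\sum_j\chi_{X_j}a\chi_{X_j}$ are contractive, so we may assume that $a\in\cS_K$. The argument is now classical (cf.\ \cite{BHKW,Z1}). Give a pair of distinct points the weight $|a_{xx'}|+|a_{x'x}|$. Color a finite subset of $X$ with $m$ colors so as to minimize the total weight of the monochromatic pairs. Recoloring one point cannot lower this total, so the monochromatic pairs containing any given point weigh at most $2K/m$. By compactness, $X$ has an $m$-coloring with the same property. For its color classes, $\sum_j\chi_{X_j}a\chi_{X_j}-\diag(a)\in\cS_{2K/m}$.
\end{proof}

\section{Embeddings and isomorphisms}

We begin with compact preserving maps between the algebras of metric spaces. In \S\ref{S:her} we treat hereditary ranges over arbitrary coarse spaces, and in \S\ref{S:full} we show that (H) is unnecessary when the range is a full corner.

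\begin{lemma}\label{L:large}
Under the assumptions of Theorem~\ref{T:emb}, there are $\delta>0$ and close, uniformly finite-to-one maps $f,g\colon X\to Y$ such that $|\Phi(e_{xx})_{g(x)f(x)}|\geq\delta$ for all $x\in X$.
\end{lemma}

\begin{proof}
The idempotents $P_x=\Phi(e_{xx})$ are nonzero and have a common finite rank $k$. By Proposition~\ref{P:coarselike}, for each $\eps$ they are all $\eps$-$s$-approximable for some $s$. Put $m(x)=\sup_{z,y}|(P_x)_{zy}|>0$. We show that $\inf_xm(x)>0$ in each case of (H).

Suppose $p=1$. As $\|P_x\|\geq1$, some column of $P_x$ has norm at least $1/2$. Taking $\eps=1/4$ gives $m(x)\geq1/(4N_s)$. In the other cases we may thus assume $p>1$.

Suppose all ghost idempotents are compact. We argue as in \cite[Lemma 3.1]{BV}. If the infimum is zero, choose distinct $x_n$ with $m(x_n)\leq2^{-n}$. By Lemma~\ref{L:normal}, after passing to a subsequence, $\Phi(\chi_{\{x_n:n\in\N\}})=\sum_nP_{x_n}$ entrywise. The entries of each $P_{x_n}$ lie in $c_0(Y\times Y)$, and the series converges uniformly. Its sum is thus a ghost idempotent of infinite rank, a contradiction.

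Finally, let $\psi$ be a coarse embedding of $Y$ into a Hilbert space. For $\tau>0$, let $M_\tau$ be entrywise multiplication by $\kappa_\tau(z,y)=\exp(-\tau\|\psi(z)-\psi(y)\|^2)$. We have $\kappa_\tau(z,y)=\E\, e^{i\gamma(z)}e^{-i\gamma(y)}$ for a real Gaussian process $\gamma$, so $M_\tau$ is contractive on $\cB(\ell_p(Y))$. By Schur's test, as $\tau\to0$ it tends to the identity uniformly on bounded sets of operators of propagation at most $s$. Hence $\sup_x\|M_\tau(P_x)-P_x\|\to0$.

Fix $x_0\in X$. Since $P_x=\Phi(e_{xx_0})P_{x_0}\Phi(e_{x_0x})$, we can write $P_x=\sum_{i\leq k}u_i\otimes v_i$, where the system $(u_i,v_i)$ is biorthogonal and all norms are bounded by a constant $C$ independent of $x$. As $v_1(P_xu_1)=1$, we can fix $\tau$ such that, for every $x$,
\[
\frac12\leq|v_1(M_\tau(P_x)u_1)|\leq\sum_{z,y}\kappa_\tau(z,y)\,|v_1(z)(P_x)_{zy}u_1(y)|.
\]
Without the factor $\kappa_\tau$, the sum is at most $kC^4$ by H\"older's inequality. So there is $R$, independent of $x$, such that the pairs with $d(z,y)>R$ contribute at most $1/4$. The other pairs contribute at most $m(x)N_RC^2$. Thus $m(x)\geq1/(4N_RC^2)$.

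Now choose $0<\delta<\inf_xm(x)$, and $f,g$ with $|(P_x)_{g(x)f(x)}|\geq\delta$. Taking $\eps=\delta/2$ shows that $f$ and $g$ are close. Applying $\Phi$ to finitely supported diagonal contractions gives $\sum_x|(P_x)_{zy}|\leq\|\Phi\|$, so $x\mapsto(g(x),f(x))$ is uniformly finite-to-one. Since $Y$ is u.l.f., the same holds for $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:emb}(1) and (2)]
Let $\delta,f,g$ be given by Lemma~\ref{L:large}, and put $P_x=\Phi(e_{xx})$ and $d_x=(P_x)_{g(x)f(x)}$.

\begin{claim}
The map $f$ is close to an injection.
\end{claim}

\begin{proof}
Let $A\subseteq X$ be finite. Averaging over $t\in\{\pm1\}^A\subseteq\ell_\infty(X)$, set
\[
U_A=\E\,\Phi(t)W_ft\qquad\text{and}\qquad V_A=\E\,tW_g^t\Phi(t).
\]
For $x\in A$ we have $U_A\delta_x=P_x\delta_{f(x)}$ and $(V_A\eta)(x)=(P_x\eta)(g(x))$, so $V_AU_A\delta_x=d_x\delta_x$. Hence $U_A$ is bounded below on $\ell_p(A)$ by $c=\delta/(\|\Phi\|\|W_g^t\|)$.

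Fix $0<\eps<c/\|W_f\|$. By Proposition~\ref{P:coarselike}, there is $s$, independent of $A$, such that every $\Phi(t)$ is $\eps$-$s$-approximable. Let $B$ be the $s$-neighborhood of $f(A)$. Then $\|\chi_{Y\setminus B}U_A\|\leq\eps\|W_f\|<c$. So $\chi_BU_A$ is injective on $\ell_p(A)$, and $|A|\leq|B|$. Hall's theorem gives an injection within distance $s$ of $f$.
\end{proof}

It remains to partition $X$ into sets on which $f$ is coarse, which we do as in \cite{BV}. Fix $x_0$, let $K$ be the range of $P_{x_0}$, and put
\[
\alpha_x=\Phi(e_{x_0x})\delta_{f(x)}\in K,\qquad \beta_x=\delta_{g(x)}^*\circ\Phi(e_{xx_0})|_K\in K^*.
\]
These have norm at most $\|\Phi\|$. Moreover $\beta_{x'}(\alpha_x)=\Phi(e_{x'x})_{g(x')f(x)}$, and in particular $\beta_x(\alpha_x)=d_x$.

As $\dim K<\infty$, there is a finite partition of $X$ such that $\|\alpha_x-\alpha_{x'}\|\leq\delta/(2\|\Phi\|)$ on each piece. On each piece, then, $|\beta_{x'}(\alpha_x)|\geq\delta/2$. If $\dim K=1$, then $\beta_{x'}(\alpha_x)\beta_x(\alpha_{x'})=d_xd_{x'}$, so $|\beta_{x'}(\alpha_x)|\geq\delta^2/\|\Phi\|$ on all of $X$, and we take a single piece. By Proposition~\ref{P:coarselike}, $d(g(x'),f(x))$ is bounded in terms of $d(x,x')$ on each piece. Since $g$ is close to $f$, the map $f$ is coarse there.
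\end{proof}

\subsection{Hereditary ranges}\label{S:her}

Until the end of this section, $X$ and $Y$ are u.l.f.\ coarse spaces. The next lemma extends the spatial implementation lemma of \cite[\S3.1]{BV}.

\begin{lemma}\label{L:spatial}
Let $p,q\in[1,\infty)$, and let $\Phi\colon\lproe(X)\to\lqroe(Y)$ be an injective homomorphism with hereditary range. If $X$ has an infinite coarse component, then $p=q$. If $p=q$, there are bounded operators $U\colon\ell_p(X)\to\ell_p(Y)$ and $V\colon\ell_p(Y)\to\ell_p(X)$ such that
\begin{equation}\label{E:UV}
VU=1,\qquad\Phi(a)=UaV,\qquad V\lproe(Y)U=\lproe(X).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\lqroe(Y)$ and $P=\Phi(1)$, so that the range of $\Phi$ is the Banach algebra $PAP$. The algebra $\lproe(X)$ acts algebraically irreducibly on $\ell_p(C)$ for each coarse component $C$, so it is semisimple. A semisimple Banach algebra has a unique complete algebra norm up to equivalence \cite{Johnson}, so $\Phi$ is bounded.

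Fix a component $C$ and $x_0\in C$, and let $Q=\Phi(e_{x_0x_0})$. Then $QAQ=\C Q$. Since $Q^2\neq0$, some $Qe_{yy}Q$ is nonzero, and $Q$ is a multiple of it. Let $C'$ be the component of $y$. Then $Q=\zeta\otimes\varphi$, where $\zeta\in\ell_q(C')$ is a unit vector, $\varphi$ is a multiple of $\delta_y^*Q$, $\varphi(\zeta)=1$ and $\|\varphi\|\leq\|\Phi\|$. For $\xi\in\ell_p(C)$, $\eta\in\ell_q(C')$ and $x\in C$, define
\[
U_C\xi=\Phi(\xi\otimes\delta_{x_0}^*)\zeta,\qquad (V_C\eta)(x)=\varphi(\Phi(e_{x_0x})\eta).
\]
Then $\|U_C\|\leq\|\Phi\|$. Pairing with finitely supported functionals shows that $V_C$ maps into $\ell_p(C)$ with norm at most $\|\Phi\|^2$. Directly from the definitions, $V_CU_C=1$, $\Phi(a)U_C=U_Ca$ and $V_CP=V_C$. If $C$ is infinite, $\ell_p$ therefore embeds isomorphically into $\ell_q$, which forces $p=q$.

For $\eta\in\ell_q(C')$, the operator $P\eta\otimes\varphi$ is a multiple of $P(\eta\otimes\delta_y^*)Q$. So it equals $\Phi(b)$ for some $b=be_{x_0x_0}$, and $P\eta=\Phi(b)\zeta=U_Cb\delta_{x_0}$. It follows that $U_CV_C=P$ on $\ell_q(C')$, and hence $\Phi(a)=U_CaV_C$ there. In particular, distinct components $C$ give distinct components $C'$.

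If a component $D$ of $Y$ is not of the form $C'$, then $\Phi^{-1}(P\chi_D)$ is central and annihilates each of the chosen $e_{x_0x_0}$. Hence $P\chi_D=0$. When $p=q$, we can thus take $U=\bigoplus_CU_C$ and $V=\bigoplus_CV_C$, with $V$ zero on the remaining components. Finally, $VbU=\Phi^{-1}(PbP)$ for $b\in A$.
\end{proof}

\begin{proposition}\label{P:core}
Let $\Phi\colon\lproe(X)\to\lproe(Y)$, $U$ and $V$ satisfy \eqref{E:UV}. Suppose that $f,g\colon X\to Y$ are uniformly finite-to-one and $\inf_x|\Phi(e_{xx})_{g(x)f(x)}|>0$. Then $f$ is close to an injection. Every injection $h$ close to $f$ is a coarse embedding, and satisfies $W_hV\in\lproe(Y)$ and $UW_h^t\in\lproe(Y)$.
\end{proposition}

\begin{proof}
Consider the norm closed spaces
\begin{align*}
L&=\{T\colon\ell_p(X)\to\ell_p(Y)\mid TV\in\lproe(Y)\},\\
L'&=\{S\colon\ell_p(Y)\to\ell_p(X)\mid US\in\lproe(Y)\}.
\end{align*}
They contain $U$ and $V$, respectively. The identities $aV=V\Phi(a)$, $Ua=\Phi(a)U$ and $TS=(TV)(US)$ give
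\[
\lproe(Y)\,L\,\lproe(X)\subseteq L,\quad \lproe(X)\,L'\,\lproe(Y)\subseteq L',\quad LL'\subseteq\lproe(Y).
\]
Also $L'L\subseteq\lproe(X)$, because $ST=V(US)(TV)U$.

\begin{claim}
$W_g\in L$ and $W_f^t\in L'$.
\end{claim}

\begin{proof}
Put $G=W_g^tU$ and $F=VW_f$. Since $G_{xx}F_{xx}=\Phi(e_{xx})_{g(x)f(x)}$, both $\diag(G)$ and $\diag(F)$ are invertible. Let $s\in\{\pm1\}^X$ be uniformly random. By Lemma~\ref{L:Baire}, for every $\eps$ there is $N$ such that all operators $GsF=W_g^t\Phi(s)W_f$ are $\eps$-$N$-sparse. Entrywise,
\[
\E\,(GsF)s=G\diag(F)\qquad\text{and}\qquad\E\,s(GsF)=\diag(G)F.
\]
So $G$ and $F$ are tame by Lemma~\ref{L:paving}(1). By Lemma~\ref{L:paving}(2), $W_g\diag(G)$ is a norm limit of finite sums
\[
\sum_j(W_g\chi_{X_j}W_g^t)\,U\,\chi_{X_j}.
\]
Each $W_g\chi_{X_j}W_g^t$ is diagonal, so these sums lie in $L$. Hence $W_g\in L$. Likewise, $\diag(F)W_f^t$ is a limit of sums $\sum_j\chi_{X_j}V(W_f\chi_{X_j}W_f^t)\in L'$, so $W_f^t\in L'$.
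\end{proof}

For an entourage $E$, let $1_E$ be the matrix with entries $1$ on $E$ and $0$ elsewhere. If $E$ is an entourage of $X$, the claim gives $W_g1_EW_f^t\in\lproe(Y)$. The entries of this operator on $(g\times f)(E)$ are at least $1$, so $(g\times f)(E)$ is an entourage. Thus $f$ and $g$ are close and coarse.

Take a finite partition $(X_j)$ of $X$ such that $f$ and $g$ are injective on each piece. Then
\[
U=\sum_j(U\chi_{X_j}W_f^t)\,W_f\chi_{X_j},\qquad U\chi_{X_j}W_f^t\in\lproe(Y).
\]
So there are an entourage $E'$ of $Y$ and an operator $U_0$ such that $\|U-U_0\|<1/\|V\|$ and $U_0\delta_x$ is supported on the finite set $B_x=\{y:(y,f(x))\in E'\}$. Since $VU_0$ is invertible, $U_0$ is injective. Hence $|A|\leq|\bigcup_{x\in A}B_x|$ for all finite $A\subseteq X$. Hall's theorem, which holds for arbitrary families of finite sets, gives an injection close to $f$.

Let $h$ be any such injection. It is coarse and close to $g$, so
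\[
W_h=\sum_j(W_h\chi_{X_j}W_g^t)W_g\chi_{X_j}\in L,\qquad
W_h^t=\sum_j\chi_{X_j}W_f^t(W_f\chi_{X_j}W_h^t)\in L'.
\]
For every entourage $E$ of $Y$, it follows that $W_h^t1_EW_h\in\lproe(X)$. Hence $(h\times h)^{-1}(E)$ is an entourage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:emb}(3)]
Lemmas~\ref{L:large} and~\ref{L:spatial} provide the hypotheses of Proposition~\ref{P:core}.
\end{proof}

\subsection{Full corners and bijectivity}\label{S:full}

An idempotent $P$ in a unital algebra is \emph{full} if $1=\sum_{i\leq m}a_iPb_i$ for some $a_i,b_i$ in the algebra. Recall that unital algebras $A$ and $B$ are Morita equivalent if and only if $A\cong PM_n(B)P$ for some $n$ and some full idempotent $P\in M_n(B)$.

\begin{lemma}\label{L:full}
Let $\Phi\colon\lproe(X)\to\lproe(Y)$, $U$ and $V$ satisfy \eqref{E:UV}, and suppose that $\Phi(1)$ is full. Then there is a uniformly finite-to-one $f\colon X\to Y$ with $\inf_x|\Phi(e_{xx})_{f(x)f(x)}|>0$.
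\end{lemma}

\begin{proof}
For $\eta>0$, let $\omega_{x,\eta}$ be the restriction of $U\delta_x$ to $\{y:|U_{yx}|<\eta\}$. We first show that
\begin{equation}\label{E:tight}
\lim_{\eta\to0}\ \sup_x\|\omega_{x,\eta}\|_p=0.
\end{equation}
Write $1=\sum_{i\leq m}a_iUVb_i$ with $a_i,b_i\in\lproe(Y)$. Let $t\in\{\pm1\}^Y$ be uniformly random, and put $\theta_i=Vb_it\,\omega_{x,\eta}$. These random vectors involve only countably many signs and coordinates. As $t\omega_{x,\eta}=\sum_ia_iU\theta_i$, we have
\[
\|\omega_{x,\eta}\|_p\leq\sum_i\|a_iU\|\,\E\|\theta_i\|_p.
\]
Fix $i$ and $\eps>0$, and write $S=Vb_i$ and $\theta=\theta_i$. The normal map $t'\mapsto St'U$ sends $\ell_\infty(Y)$ into $\lproe(X)$, and $\theta$ is a column of the image of a contraction. By Lemma~\ref{L:Baire}, there is $N$, independent of $x$, $\eta$ and $t$, such that
\[
\|\theta\|_p\leq\eps+N^{1/p}\|\theta\|_\infty.
\]
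By H\"older's inequality, the variance of the coordinate $\theta(z)$ satisfies
\[
\sigma_z^2=\sum_y|S_{zy}\omega_{x,\eta}(y)|^2\leq\eta\|S\|\sum_y|S_{zy}\omega_{x,\eta}(y)|\leq\eta\|S\|^2\|U\|.
\]
Khintchine's inequalities give $C_p$ with $\E|\theta(z)|^{2p}\leq C_p\sigma_z^{2p}$ and $\sigma_z^p\leq C_p\E|\theta(z)|^p$. Summing over $z$,
\[
\E\|\theta\|_\infty^{2p}\leq C_p^2\,\sup_z\sigma_z^p\cdot\E\|\theta\|_p^p\leq C_p^2\,(\eta\|S\|^2\|U\|)^{p/2}(\|S\|\|U\|)^p.
\]
So $\E\|\theta\|_p\leq2\eps$ for all $x$ once $\eta$ is small enough. This proves \eqref{E:tight}.

Fix $\eta$ with $\|\omega_{x,\eta}\|_p\leq1/(2\|V\|)$ for all $x$. In the sum $1=\sum_yV_{xy}U_{yx}$, the terms with $|U_{yx}|<\eta$ contribute at most $1/2$ in modulus. There are at most $(\|U\|/\eta)^p$ other terms. So some $y=f(x)$ satisfies
\[
|\Phi(e_{xx})_{yy}|=|U_{yx}V_{xy}|\geq\tfrac12(\eta/\|U\|)^p.
\]
Since $\sum_x|U_{yx}V_{xy}|\leq\|U\|\|V\|$ for each $y$, the map $f$ is uniformly finite-to-one.
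\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iso}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and the statement about $q$ is part of Lemma~\ref{L:spatial}. Let $\Phi$ be an algebra isomorphism and take $U,V$ as in \eqref{E:UV}, so that $V=U^{-1}$. Apply Lemma~\ref{L:full} and Proposition~\ref{P:core}, with $g=f$, to $\Phi$ and to $\Phi^{-1}$. We obtain injective coarse embeddings $h_1\colon X\to Y$ and $h_2\colon Y\to X$ with $W_{h_1}V\in\lproe(Y)$ and $W_{h_2}U\in\lproe(X)$. Then
\[
W_{h_1\circ h_2}=(W_{h_1}V)\,\Phi(W_{h_2}U)\in\lproe(Y),
\]
so $h_1\circ h_2$ is close to the identity.

The proof of the Cantor--Schr\"oder--Bernstein theorem yields a bijection $h\colon X\to Y$ such that each $x$ satisfies $h(x)=h_1(x)$ or $h_2(h(x))=x$. In the second case $h_1(x)=(h_1\circ h_2)(h(x))$. Hence $h$ is close to $h_1$. By Proposition~\ref{P:core}, $h$ is a bijective coarse equivalence, and both $u=UW_h^{-1}$ and $u^{-1}=W_hV$ belong to $\lproe(Y)$. Since $U=uW_h$, the isomorphism has the stated form.
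\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:out}]
By Theorem~\ref{T:iso}, every outer class contains conjugation by some $W_h$. If this agrees with conjugation by an invertible $u\in\lproe(X)$, then $u^{-1}W_h$ commutes with $\ell_\infty(X)$ and is diagonal. So conjugation by $W_h$ is inner exactly when $W_h\in\lproe(X)$, that is, when $h$ is close to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Morita}]
We first note that $\chi_Z$ is full in $\lproe(X)$ if and only if $Z$ is cobounded. If $\rho\colon X\to Z$ is close to the identity, take a finite partition $(X_j)$ into sets on which $\rho$ is injective. Then $1=\sum_j\chi_{X_j}W_\rho^t\chi_ZW_\rho\chi_{X_j}$. Conversely, suppose $1=\sum_ia_i\chi_Zb_i$. The sum stays invertible when the $a_i$ are replaced by good approximations supported on an entourage $E$. By surjectivity, every point is $E$-related to a point of $Z$.

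If $f\colon X\to Y$ is a coarse equivalence, let $Z$ contain one point of each nonempty fiber. Then $Z$ and $f(X)$ are cobounded and bijectively coarsely equivalent. So the two algebras have isomorphic full corners and are Morita equivalent.

For the converse, note that $M_n(\lproe(Y))=\lproe(\widetilde Y)$, where $\widetilde Y=Y\times\{1,\dots,n\}$ is coarsely equivalent to $Y$. Let $\Phi$ be an isomorphism of $\lproe(X)$ onto a full corner of $\lproe(\widetilde Y)$. Lemmas~\ref{L:spatial} and~\ref{L:full} and Proposition~\ref{P:core} give a coarse embedding $h\colon X\to\widetilde Y$ with $\Phi(1)=(UW_h^t)\chi_{h(X)}(W_hV)$, all three factors lying in $\lproe(\widetilde Y)$. So $\chi_{h(X)}$ is full, and $h$ is a coarse equivalence.
\end{proof}

\section{Limits of embedding rigidity}

\subsection{Property A and the free group}

We use the following form of property A for a u.l.f.\ metric space $X$ (see \cite{Tu}). For all $k,\eps>0$, there are $r>0$ and unit vectors $\xi_x\in\ell_2(X)$, supported on the balls $B(x,r)$, such that $\|\xi_x-\xi_{x'}\|\leq\eps$ whenever $d(x,x')\leq k$.

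\begin{proof}[Proof of Theorem~\ref{T:univ}]
The algebra $\cstu(\F_2)$ is nuclear, so its \cstar-subalgebras are exact. By a theorem of H. Sako \cite{Sako}, exactness of $\cstu(X)$ implies property A.

Conversely, let $X$ have property A. We may assume that $X$ is infinite. Let $g_1,g_2$ freely generate $\F_2$, which carries the left invariant word metric. The words $t_m=g_1^mg_2$, for $m\geq0$, freely generate a monoid $Y\subseteq\F_2$. It suffices to embed $\cstu(X)$ into $\cstu(Y)$.

For $z\in X$, list $X$ as $\nu_z(0),\nu_z(1),\dots$ in order of nondecreasing distance from $z$. Fix $x_0\in X$ and define $\pi\colon Y\to X$ by
\[
\pi(1)=x_0,\qquad\pi(wt_{2n+i})=\nu_{\pi(w)}(n)\quad(n\geq0,\ i\in\{0,1\}).
\]
Let $H_x=\ell_2(\pi^{-1}(x))$. For $z\in X$ and $i\in\{0,1\}$, put $J_z^i\delta_w=\delta_{wt_{2n+i}}$, where $n$ is determined by $\nu_{\pi(w)}(n)=z$. The $J_z^i$ are isometries of $\ell_2(Y)$ with pairwise orthogonal ranges, and $J_z^i$ maps into $H_z$. If $d(z,\pi(w))\leq r$, then $n<N_r$, so $J_z^i$ moves $w$ by at most $2N_r$.

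A \emph{field} is a bounded function $a\colon X\to\cB(\ell_2(Y))$. Fields form a $^*$-algebra under pointwise operations. Put
\[
\var_k(a)=\sup\{\|a(x)-a(x')\|:d(x,x')\leq k\}.
\]
Let $\cD$ be the $^*$-algebra of the fields $a$ for which there is $r$ such that each $a(x)$ has propagation at most $r$ and is supported on $\pi^{-1}(B(x,r))\times\pi^{-1}(B(x,r))$.

Given unit vectors $\xi_x$ supported on $B(x,r)$, the formula
\begin{equation}\label{E:S}
S(x)=\sum_z\xi_x(z)J_z^i
\end{equation}
defines a field of isometries with $\|S(x)-S(x')\|=\|\xi_x-\xi_{x'}\|$. The displacement bound above shows that $S\cD\subseteq\cD$. Each $a\in\cD$ satisfies $a=a\chi$ for a field $\chi\in\cD$ of diagonal projections, so also $SaS^*=(Sa)(S\chi)^*\in\cD$.

\begin{claim}
There are projections $Q_k\in\cD$ with all $Q_k(x)\neq0$, elements $\theta_k\in\cD$ and a constant $C$ such that, for all $k\geq1$,
\[
\theta_k\theta_k^*=Q_k,\qquad\theta_k^*\theta_k=Q_{k+1},\qquad\var_k(\theta_k)\leq C2^{-k}.
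\]
\end{claim}

\begin{proof}
Apply property A with parameters $k$ and $2^{-k}$, obtaining a radius $r_k$. Let $S_k$ and $T_k$ be the resulting fields \eqref{E:S} for $i=0$ and $i=1$, so that $S_k^*T_k=0$. Choose a $(2^{-k}/k)$-Lipschitz function $\phi_k\colon[0,\infty)\to[0,1]$ which vanishes on $[0,r_k]$ and is eventually $1$. Let $c_k(x)$ and $s_k(x)$ be the diagonal operators whose entries at $w$ are the cosine and sine of $\phi_k(d(x,\pi(w)))$ right angles. Then $s_kS_k=s_kT_k=0$, and $c_k,1-s_k\in\cD$. Hence
\[
v_k=S_kc_k+s_k
\]
satisfies $v_k^*v_k=1$, $v_k^*T_k=0$, $v_k-1\in\cD$ and $\var_k(v_k)\leq5\cdot2^{-k}$. So $Q_k=1-v_kv_k^*$ is a projection in $\cD$ with $T_kT_k^*\leq Q_k$. In particular $Q_k(x)\neq0$.

For $j,l\geq1$, define elements of $\cD$ by
\[
A_{jl}=Q_j+T_j(v_l-1)T_j^*,\qquad B_{jl}=T_jQ_l.
\]
Writing $A_{jl}=(Q_j-T_jT_j^*)+T_jv_lT_j^*$, we find
\[
A_{jl}^*A_{jl}=Q_j,\quad B_{jl}^*B_{jl}=Q_l,\quad A_{jl}^*B_{jl}=0,\quad A_{jl}A_{jl}^*+B_{jl}B_{jl}^*=Q_j.
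\]
So the rows $(A_{k,k+1}\ \ B_{k,k+1})$ and $(B_{k+1,k}\ \ A_{k+1,k})$ are partial isometries with the same initial projection $Q_k\oplus Q_{k+1}$. Their final projections are $Q_k$ and $Q_{k+1}$. Therefore
\[
\theta_k=A_{k,k+1}B_{k+1,k}^*+B_{k,k+1}A_{k+1,k}^*
\]
satisfies the two identities. It is a fixed $^*$-polynomial in the contractions $T_k,T_{k+1},v_k,v_{k+1}$, each of which has $\var_k$ at most $5\cdot2^{-k}$. The estimate follows.
\end{proof}

Let $J(x)=J_x^0$, which is of the form \eqref{E:S}, and put $\Theta_k=J\theta_1\cdots\theta_k\in\cD$. Then $\Theta_k^*\Theta_k=Q_{k+1}$ and $\Theta_k\Theta_k^*=JQ_1J^*$. Define
\[
E^k_{x'x}=\Theta_k(x')\Theta_k(x)^*.
\]
This operator maps $H_x$ into $H_{x'}$ and vanishes on $H_x^\perp$. Its propagation is bounded in terms of $k$ alone. For $k\geq2$,
\begin{align*}
E^k_{x'x}-E^{k-1}_{x'x}&=\Theta_{k-1}(x')\big(\theta_k(x')-\theta_k(x)\big)\Theta_k(x)^*,\\
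E^k_{x''x'}E^k_{x'x}-E^k_{x''x}&=\Theta_k(x'')\big(Q_{k+1}(x')-Q_{k+1}(x)\big)\Theta_k(x)^*.
\end{align*}
Both right-hand sides have norm at most $2C2^{-k}$ when $k\geq d(x,x')$. Hence $E_{x'x}=\lim_kE^k_{x'x}$ exists in norm, uniformly on each entourage, and $E_{x''x'}E_{x'x}=E_{x''x}$. Moreover $E_{x'x}^*=E_{xx'}$, and the $E_{xx}=J(x)Q_1(x)J(x)^*$ are nonzero, pairwise orthogonal projections.

Let $K$ be the range of $E_{x_0x_0}$. The formula $W(\delta_x\otimes\zeta)=E_{xx_0}\zeta$ defines an isometry from the Hilbert space tensor product $\ell_2(X)\otimes K$ into $\ell_2(Y)$. So $\Phi(a)=W(a\otimes1)W^*$ is an injective $^*$-homomorphism.

Suppose that $a$ has propagation at most $r$, and at most one nonzero entry in each row and column. Then $\Phi(a)=\sum a_{x'x}E_{x'x}$ strongly. As the spaces $H_x$ are orthogonal,
\[
\Big\|\Phi(a)-\sum a_{x'x}E^k_{x'x}\Big\|\leq\|a\|\sup_{d(x,x')\leq r}\|E_{x'x}-E^k_{x'x}\|\longrightarrow0.
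\]
Each $\sum a_{x'x}E^k_{x'x}$ has finite propagation, so $\Phi(a)\in\cstu(Y)$. Such operators $a$ span a dense subspace of $\cstu(X)$, and the proof is complete.
\end{proof}

\subsection{Ghosts and partitions}

A \emph{square} in a metric space is an isometric copy of $\{1,\dots,R\}^2$ with the $\ell_1$ metric. Say that $Y$ is \emph{locally a tree} if there is a tree of bounded degree into which, for each $\rho$, the balls $B(y,\rho)$ embed isometrically for all but finitely many $y\in Y$. A \emph{coarse disjoint union} of finite connected graphs carries a metric which extends their graph metrics, and in which the distance from the $n$th graph to the others tends to infinity.

\begin{lemma}\label{L:hex}
Let $X$ and $Y$ be u.l.f.\ metric spaces. If $X$ contains arbitrarily large squares and $Y$ is locally a tree, then $X$ has no finite partition into sets admitting uniformly finite-to-one coarse maps into $Y$.
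\end{lemma}

\begin{proof}
Suppose $X_1,\dots,X_m$ is such a partition. For some $i$ and $r$, the $r$-neighborhood of $X_i$ contains arbitrarily large squares. This follows by induction on the number of sets whose union contains arbitrarily large squares: if it fails for $X_m$, those squares have arbitrarily large subsquares missing $X_m$.

Composing with a nearest point map to $X_i$, we find an integer $L$ and maps from arbitrarily large squares into $Y$ which are at most $L$-to-one and send points at distance at most $2$ to points at distance at most $L$. Given $R$, pass to a subsquare of side $R$ one of whose points is not sent to any of the finitely many exceptional centers for the radius $2LR$. This gives a map with the same two properties from $\{1,\dots,R\}^2$ into a fixed rooted tree of bounded degree.

Color each point of the square by the parity of $\lfloor\ell/L\rfloor$, where $\ell$ is the depth of its image. By the Hex theorem \cite{Gale}, two opposite sides are joined by a monochromatic chain whose steps change each coordinate by at most $1$. Along this chain, $\lfloor\ell/L\rfloor$ has a constant value $k$, and all images have the same ancestor at depth $\max(k-1,0)L$. So at least $R$ points are sent into a ball of radius $2L$, which is impossible for large $R$.
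\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(1)]
Let $s_1,s_2,t_1,t_2$ freely generate a subgroup of $\mathrm{SL}_2(\Z)$. The group $\langle s_1,s_2\rangle$ is nonelementary. By the theorem of J. Bourgain and A. Gamburd \cite{BG}, there are therefore primes $\ell_n\to\infty$ such that the Cayley graphs of $G_n=\mathrm{SL}_2(\Z/\ell_n\Z)$ with respect to $s_1^{\pm1},s_2^{\pm1}$ are connected and have a uniform spectral gap.

For $n\geq3$, let $X_n=(\Z/n\Z)^2$, with the word metric of its standard generators $e_1,e_2$. Let $Y_n=X_n\times G_n$ be the Schreier graph of the action
\[
s_i(x,g)=(x,s_ig),\qquad t_i(x,g)=(x+e_i,t_ig).
\]
Let $X$ and $Y$ be the coarse disjoint unions. A nontrivial word has no fixed point in $Y_n$ for large $n$, so the girth of $Y_n$ tends to infinity. Thus $Y$ is locally a tree, and Lemma~\ref{L:hex} rules out the partition.

For $x\in X_n$, put
\[
U\delta_x=|G_n|^{-1/p}\sum_{g\in G_n}\delta_{(x,g)},\qquad(V\eta)(x)=|G_n|^{1/p-1}\sum_{g\in G_n}\eta(x,g).
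\]
These are contractions with $VU=1$, so $\Phi(a)=UaV$ is an isometric compact preserving homomorphism. The idempotent $P=UV$ averages over the fibers of $Y\to X$.

Let $M=\frac12+\frac18\sum_i(s_i+s_i^{-1})$, acting on functions on $Y$. By the spectral gap, $\|M^j-P\|\to0$ on $\ell_2(Y)$, while $\|M^j-P\|\leq2$ on $\ell_1(Y)$ and $\ell_\infty(Y)$. By interpolation, $P\in\lproe(Y)$ for $1<p<\infty$.

The algebra $\lproe(X)$ is generated by $\ell_\infty(X)$, the translations by $\pm e_i$, and the finitely supported matrices. The map $\Phi$ sends these to elements of $P\ell_\infty(Y)$, to $Pt_i^{\pm1}$, and to finitely supported matrices. So its range lies in $P\lproe(Y)P$. The projection $Y\to X$ is coarse, so $VbU\in\lproe(X)$ for all $b\in\lproe(Y)$. As $PbP=\Phi(VbU)$, the range is all of $P\lproe(Y)P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(2)]
We choose finite rooted trees $T_1,T_2,\dots$ recursively. The tree $T_i$ is a complete binary tree with each edge subdivided into $\lambda_i$ edges, and $\rho_i$ is its height. Starting from $\rho_0=1$, take $\lambda_i>i\rho_{i-1}$, and then take the tree so deep that
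\begin{equation}\label{E:trees}
|T_i|>i\Big(\rho_i+\sum_{j<i}|T_j|\Big).
\end{equation}
Split the positive integers into consecutive intervals $I_3,I_4,\dots$ with $|I_n|=n$, and put $\Lambda_n=n\max_{i\in I_n}\rho_i$. Let $X_n$ be a cycle of length $n\Lambda_n$, with the trees $T_i$, $i\in I_n$, attached by their roots at equally spaced vertices $o_i$. Distinguish one edge of the cycle. Let $Y_n=X_n\times\{0,1\}$ be the double cover in which the two sheets are exchanged exactly over this edge.

Let $X'$ and $Y'$ be the coarse disjoint unions. Each $Y_n$ is an even cycle with trees attached, so it embeds isometrically into $\ell_1$. Hence $Y'$ coarsely embeds into a Hilbert space.

Let $\sigma$ be the flip on $\C^2$, and put $R(\alpha)=\frac12(1+\sigma)+\frac12e^{i\alpha}(1-\sigma)$. This is a bounded one-parameter group with $R(\pm\pi)=\sigma$. Let $\alpha\colon X_n\to[0,\pi]$ be constant on each tree, and increase linearly from $0$ to $\pi$ along the cycle with its distinguished edge removed. Put $U=\bigoplus_xR(\alpha(x))$ and $\Phi(a)=U(a\otimes1_2)U^{-1}$. This is a bounded injective compact preserving homomorphism which doubles ranks.

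The $(x',x)$ block of $\Phi(a)$ is $a_{x'x}R(\alpha(x')-\alpha(x))$. Suppose that $a$ is supported on the edges and the diagonal. Then $\Phi(a)$ differs from the lift of $a$ to the cover by a direct sum of operators on the spaces $\ell_p(Y_n)$ whose norms tend to $0$. So $\Phi(a)\in\lproe(Y')$. Such operators and the finitely supported matrices generate $\lproe(X')$, so $\Phi$ maps into $\lproe(Y')$.

Suppose that $f\colon X'\to Y'$ is at most $L$-to-one and sends adjacent vertices to points at distance at most $L$. For large $n$, the set $f(X_n)$ lies in a single $Y_m$. Let $i\in I_n$, and let $B$ be the ball in $Y_m$ of radius $L\rho_i$ about $f(o_i)$. It contains $f(T_i)$, so $|B|\geq|T_i|/L$.

At most $2L\rho_i+1$ points of $B$ lie on the cycle, and at most $2\sum_{j<i}|T_j|$ lie in copies of trees $T_j$ with $j<i$. Copies of trees $T_j$ with $j>i$ occur only if $m\geq n$, and then $B$ meets at most one of them, since $\Lambda_m>2L\rho_i$. As $\lambda_j>2L\rho_i$, the intersection contains at most one branch vertex, and so has at most $6L\rho_i+1$ points. For large $n$, \eqref{E:trees} thus forces $B$ to meet a copy of $T_i$.

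Consequently $m=n$, and $f(o_i)$ is within $(L+1)\rho_i\leq\Lambda_n$ of a lift $\tilde o_i$ of $o_i$. If $o_j$ follows $o_i$ on the oriented cycle, then $d(\tilde o_i,\tilde o_j)\leq(L+2)\Lambda_n$. The two lifts of $o_j$ are at distances $\Lambda_n$ and $(n-1)\Lambda_n$ from $\tilde o_i$. So, for $n>L+3$, we reach $\tilde o_j$ from $\tilde o_i$ by moving forward by $\Lambda_n$. After $n$ such steps we must be back at $\tilde o_i$, but we have gone only halfway around the cycle of $Y_n$. This is a contradiction.
\end{proof}

\end{document}
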